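\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\pgl}{\mathrm{PGL}_4(\R)}
\newcommand{\psl}{\mathrm{PSL}_2(\C)}
\newcommand{\Rp}{\mathcal{R}_{\mathrm p}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Projective Rigidity of Twist Knots\\ and the Whitehead Link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, which can be checked by hand, of Ballas's theorem that the complete hyperbolic structures on the complements of $4_1$, $5_2$, $6_1$ and the Whitehead link have no strictly convex projective deformations. The same proof applies to every hyperbolic twist knot.
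\end{abstract}

\section{Introduction}\label{intro}

By Mostow--Prasad rigidity, a 3-manifold carries at most one complete hyperbolic structure of finite volume. The Klein model turns this into a strictly convex projective structure, and in that larger class uniqueness can fail, for instance through bending along a closed totally geodesic surface \cite{JM}.

Ballas \cite[Theorem 1.1]{Ballas} proved that there are no strictly convex deformations for the complements of $4_1$, $5_2$, $6_1$ and the Whitehead link $5_1^2$. He puts pairs of parabolic $4\times4$ matrices into a five-parameter normal form, using computer algebra, and then solves a separate polynomial system for each manifold. The systems for $5_2$ and $6_1$ are treated in computations outside the paper. Earlier, Heusener and Porti \cite{HP} had established an infinitesimal version for $4_1$ and $5_1^2$ by explicit cohomology computations. By a Dehn filling argument they extended it to all but finitely many twist knots, without identifying the exceptions. Daly \cite{Daly} gives computer-assisted criteria of the same kind for punctured torus bundles.

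The three knots in Ballas's theorem are twist knots, so his theorem is contained in the following one.

\begin{theorem}\label{main}
Let $M$ be the complement in $S^3$ of a hyperbolic twist knot or of the Whitehead link. Then the complete hyperbolic structure on $M$ is isolated among strictly convex projective structures, and every strictly convex deformation of it is constant.
\end{theorem}

We do not solve for the deformed representation. We only ask whether it preserves a quadratic form, which is a linear question. A cusp group preserves a plane of quadratic forms. If no form in this plane is preserved by the whole group, then a limit produces a cocycle at the hyperbolic structure that vanishes on the cusp. All our groups satisfy the relation of the Whitehead link group, and a single comparison of coefficients shows that the cocycle can be normalized to take the value $|z|^4-2|z|^2$ on a generator. For a twist knot this would make $1/2$ an algebraic integer. For the Whitehead link it is excluded by the second cusp.

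The argument also removes the exceptions from the result of Heusener and Porti on twist knots.

\begin{corollary}\label{inf}
For $M$ as in Theorem \ref{main}, the restriction map
$H^1(M,\mathfrak{sl}_4(\R))\to H^1(\partial M,\mathfrak{sl}_4(\R))$, with coefficients twisted by the hyperbolic holonomy, is injective.
\end{corollary}

Several ingredients have earlier sources. The reduction to representations with parabolic peripheral holonomy is Ballas's; we reprove it in a few lines from the same facts of Cooper, Long and Tillmann \cite{CLT}. The nine-dimensional module that we use appears in \cite{JM,HP}, and its description by polynomials is standard in the cohomology of Bianchi groups \cite{FGT}. Heusener and Porti also study twist knots through the Whitehead link. The normal form in $\psl$ and the integrality of its parameter go back to Riley \cite{Riley}. For the smaller module $\R^{3,1}$, the vanishing of cuspidal cohomology for two-bridge knots is known from work of Kapovich \cite{Kapovich} and Bart and Scannell \cite{BS}. We do not treat general two-bridge links, or the complementary theorem of \cite{Ballas} on amphicheiral knots.

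Section \ref{convex} concerns the cusps of a strictly convex structure. Section \ref{local} reduces the problem to a bound on a space of cocycles, and Section \ref{normal} puts the holonomy and these cocycles in normal form. Section \ref{examples} proves the bound and deduces the results above.

\section{Convex Projective Structures}\label{convex}

An open set $\Omega\subset\RP^3$ is \emph{strictly convex} if it is bounded and convex in some affine chart and its boundary contains no segment. A projective structure on $M$ is strictly convex if its developing map is a diffeomorphism onto such a set. The holonomy then makes $\Gamma=\pi_1(M)$ act freely and properly discontinuously on $\Omega$. A \emph{strictly convex deformation} is a continuous path of such structures in the deformation space of marked projective structures. We use the Ehresmann--Thurston principle \cite[\S3]{Goldman}: the holonomy map from this space to $\mathrm{Hom}(\Gamma,\pgl)/\pgl$ is continuous, and is a local homeomorphism at structures with the hyperbolic holonomy.

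We also use the following part of the classification of projective isometries.

\begin{theorem}[{\cite[\S2]{CLT}}]\label{classification}
Let $g\in\pgl$ preserve a strictly convex set $\Omega$ and fix no point of $\Omega$. Then either $g$ has exactly two fixed points in $\partial\Omega$, or $g$ is represented by a matrix of determinant $\pm1$ that has a Jordan block of size three with eigenvalue $1$.
\end{theorem}

Let $\Rp$ be the set of representations $\Gamma\to\pgl$ under which every nontrivial peripheral element is represented by a unipotent matrix with Jordan blocks of sizes $3$ and $1$.

\begin{lemma}\label{peripheral}
The holonomy of a strictly convex structure on $M$ lies in $\Rp$.
\end{lemma}

\begin{proof}
Suppose an element of a peripheral subgroup $P\cong\Z^2$ has exactly two fixed points in $\partial\Omega$. Then $P$ preserves the open segment between them, which lies in $\Omega$. But $\Z^2$ cannot act freely and properly discontinuously on a line. So every nontrivial element of $P$ satisfies the second alternative of Theorem \ref{classification}. Since $M$ is orientable, the determinant is $1$, and hence so is the fourth eigenvalue.
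\end{proof}

Let $S$ be the space of quadratic forms on $\R^4$. The group $\pgl$ acts linearly on $S$ through representatives of determinant $\pm1$. The next lemma can be seen as an elementary substitute for the theorem of \cite{CLT} that cusps of maximal rank are hyperbolic.

\begin{lemma}\label{plane}
Let $g,h$ be commuting unipotent $4\times4$ matrices, where $g$ has Jordan blocks of sizes $3$ and $1$. Then $g$ and $h$ fix a two-dimensional subspace of $S$ pointwise.
\end{lemma}

\begin{proof}
Put $X=\log g$ and $Y=\log h$. Choose a basis with $Xe_3=e_2$, $Xe_2=e_1$ and $Xe_1=Xe_4=0$. Since $Y$ commutes with $X$, it is determined by $Ye_3$ and by $Ye_4\in\ker X$. The coefficients of $e_3$ in $Ye_3$ and of $e_4$ in $Ye_4$ are eigenvalues of $Y$, so they vanish. Thus, as linear vector fields,
\[
X=x_2\partial_1+x_3\partial_2,\qquad
Y=r_1X+(r_2x_3+r_3x_4)\partial_1+r_4x_3\partial_4
\]
for some $r_i\in\R$. Now $X$ annihilates the four-dimensional span of
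\[
x_3^2,\qquad x_3x_4,\qquad x_4^2,\qquad x_2^2-2x_1x_3,
\]
and $Y$ maps this span into the span of $x_3^2$ and $x_3x_4$. The kernel of $Y$ on it therefore has dimension at least two.
\end{proof}

\section{Local and Infinitesimal Deformations}\label{local}

\subsection{The groups}

In terms of two letters $a$ and $w$, set
\[
b=waw^{-1},\qquad d=w^{-1}aw,\qquad \ell=ba^{-1}d,\qquad u=ab^{-1}a^{-1}b.
\]
The standard two-bridge presentation of the Whitehead link group is
\[
\langle a,w\mid a\ell=\ell a\rangle,
\]
where $a$ and $w$ are meridians. The twist knot groups are
\[
\langle a,b\mid u^na=bu^n\rangle\cong\langle a,w\mid w=u^n\rangle,\qquad n\in\Z,
\]
where $a$ is a meridian \cite{HS}. The values $n=1,-2,2$ give $4_1$, $5_2$, $6_1$, and the knot is hyperbolic unless $n=0,-1$.

In the free group on $a,w$ we have
\[
w^{-1}uw=da^{-1}d^{-1}a=ab^{-1}(\ell a^{-1}\ell^{-1})b.
\]
So $w$ commutes with $u$ exactly when $\ell$ commutes with $a$. In particular $a\ell=\ell a$ holds in the twist knot groups too. In all cases, then, $\Gamma$ is generated by $a$ and $w$, and $\ell$ lies in the centralizer of $a$, which is a peripheral subgroup.

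\subsection{Invariant quadratic forms}

Identify $\R^4$ with the Hermitian $2\times2$ matrices, on which $\psl$ acts by $\gamma\cdot x=\gamma x\gamma^*$. This identifies $\psl$ with the identity component of $\mathrm{PO}(Q_0)\subset\pgl$, where $Q_0=-\det$. As a $\psl$-module,
\[
S=\R Q_0\oplus V,
\]
where $V$ consists of the forms of trace zero with respect to $Q_0$. We let $\Gamma$ act on $S$ and $V$ through the hyperbolic holonomy $\rho_0:\Gamma\to\psl$.

A \emph{cocycle} is a map $c$ satisfying $c(\gamma\gamma')=c(\gamma)+\gamma c(\gamma')$. Let $Z$ be the space of cocycles $c:\Gamma\to V$ such that
\[
c(a)=c(\ell)=0\quad\text{and, for the Whitehead link,}\quad c(w)\in(w-1)V.
\]
An element of $Z$ is determined by its value at $w$.

\begin{proposition}\label{criterion}
If $\dim Z\leq1$, then every $\rho\in\Rp$ sufficiently close to $\rho_0$ fixes a nonzero element of $S$.
\end{proposition}

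\begin{proof}
Suppose that $\rho_k\to\rho_0$ in $\Rp$ and that no $\rho_k$ fixes a nonzero form. Unipotent matrices that commute in $\pgl$ commute as matrices, so Lemma \ref{plane} gives a plane $\Pi_k\subset S$ fixed pointwise by $\rho_k(a)$ and $\rho_k(\ell)$. Since $a$ and $w$ generate $\Gamma$, the map $\rho_k(w)-1$ is injective on $\Pi_k$. After passing to a subsequence, the planes $(\rho_k(w)-1)\Pi_k$ converge to a plane $U\subset S$.

Let $f\in U$, and choose $Q_k\in\Pi_k$ with $(\rho_k(w)-1)Q_k\to f$. The $\rho_k$-cocycles $\gamma\mapsto\rho_k(\gamma)Q_k-Q_k$ converge on the generators, hence on all of $\Gamma$. Their limit is a $\rho_0$-cocycle $c:\Gamma\to S$ with $c(a)=c(\ell)=0$ and $c(w)=f$. We claim that $c\in Z$.

For a knot, the $\R Q_0$-component of $c$ is a homomorphism $\Gamma\to\R$ that kills a meridian, so it is zero. For the link, $w$ is peripheral, so each $\rho_k(w)$ is conjugate to $\rho_0(w)$. The operators $\rho_k(w)-1$ on $S$ then have the same rank as their limit, so their images converge to its image. Hence $f\in(w-1)S=(w-1)V$, and $c$ takes values in $V$. This proves the claim, and so $\dim Z\geq\dim U=2$.
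\end{proof}

\subsection{A polynomial model}

Evaluate quadratic forms on the null vectors $\left(\begin{smallmatrix}|z|^2&z\\ \bar z&1\end{smallmatrix}\right)$, $z\in\C$. This map has kernel $\R Q_0$. It identifies $V$ with the space of real-valued polynomials $f=\sum_{j,k=0}^2f_{jk}z^j\bar z^k$, on which a M\"obius transformation $\gamma$ acts by
\begin{equation}\label{action}
(\gamma^{-1}f)(z)=f(\gamma z)/|\gamma'(z)|^2.
\end{equation}
Similarly, $\psl$ acts on complex quadratics $p=p_0+p_1z+p_2z^2$ by $(\gamma^{-1}p)(z)=p(\gamma z)/\gamma'(z)$, and $\gamma|p|^2=|\gamma p|^2$. The discriminant $p_1^2-4p_0p_2$ is invariant. Tensoring its polarization with its complex conjugate gives an invariant symmetric pairing on $V$:
\[
\pair{f}{g}=\sum_{j,k=0}^2m_jm_k\,f_{jk}\,g_{2-j,2-k},\qquad (m_0,m_1,m_2)=(-2,1,-2).
\]
We will only need to evaluate it on one polynomial:
\begin{equation}\label{pairing}
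f_*=|z|^4-2|z|^2,\qquad \pair{f_*}{g}=4g_{00}-2g_{11}.
\end{equation}

\section{Normal Forms}\label{normal}

\begin{lemma}\label{repform}
Let $\rho:\Gamma\to\psl$ send meridians to parabolics, and suppose that its image has no fixed point in $\C\cup\{\infty\}$. After conjugation, $\rho$ is given by
\begin{equation}\label{form}
a(z)=z+2,\qquad w(z)=\frac{\kappa}{z+\kappa-2},\qquad b(z)=\frac{z}{1+2z/\kappa}
\end{equation}
for some $\kappa\neq0$. For a given $\Gamma$ there are only finitely many possible values of $\kappa$. For the Whitehead link $\kappa=\pm2i$, and for a twist knot $\kappa/4$ is an algebraic integer.
\end{lemma}

\begin{proof}
Conjugate so that $a(z)=z+2$ and $w(\infty)=0$. Then $w(z)=\kappa/(z+t)$ for some $\kappa\ne0$ and $t\in\C$, which gives the formula for $b$. As $\ell=ba^{-1}d$ commutes with $a$, it fixes $\infty$. Therefore
\[
\kappa/2-t-2=a^{-1}d(\infty)=b^{-1}(\infty)=-\kappa/2,
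\]
so $t=\kappa-2$.

The fixed points of $w$ are the roots of
\begin{equation}\label{q}
q=z^2+(\kappa-2)z-\kappa.
\end{equation}
For the link, $w$ is parabolic, so the discriminant $\kappa^2+4$ vanishes.

For a knot, a diagonal conjugation takes $a$ and $b$ to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\ \omega&1\end{smallmatrix}\right)$, where $\omega=4/\kappa$. The upper left entry of $u^n$ is a polynomial in $\omega$ with integer coefficients. Its constant term is $1$, since $u$ is the identity when $\omega=0$. This entry vanishes because $u^n(\infty)=w(\infty)=0$. Hence $1/\omega=\kappa/4$ is a root of a monic integer polynomial that depends only on $n$.
\end{proof}

From now on $\rho_0$ is in the form \eqref{form}. Its parameter satisfies
\begin{equation}\label{generic}
\im\kappa\neq0,\qquad \re\kappa\neq-1.
\end{equation}
The first condition holds because a lattice preserves no circle. The second is clear for the link. For a knot, $\re\kappa=-1$ would make $\kappa/4+\bar\kappa/4=-1/2$ an algebraic integer.

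Both $a$ and $\ell$ act as translations, so they fix the constant polynomial $1\in V$. Thus $Z$ contains the coboundary $c_0(\gamma)=\gamma\cdot1-1$, for which
\begin{equation}\label{coboundary}
c_0(w)=|z|^4/|\kappa|^2-1.
\end{equation}

\begin{lemma}\label{cocycleform}
If $Z\neq\R c_0$, then some $c\in Z$ has $c(w)=f_*$.
\end{lemma}

\begin{proof}
By \eqref{coboundary}, there is a nonzero $c\in Z$ such that $f=c(w)$ has constant term zero. We show that $f$ is a multiple of $f_*$.

Since $c(a)=0$, we have $c(b)=(1-b)f$ and $c(d)=w^{-1}(a-1)f$. The equation $0=c(\ell)=c(b)+ba^{-1}c(d)$, multiplied by $w^{-1}$, becomes
\begin{equation}\label{relation}
(a-1)w^{-1}f=aw^{-1}a^{-1}w^{-1}(a-1)f.
\end{equation}
Write $T_s(z)=z+s$ and $\sigma_s(z)=s/z$, so that $a=T_2$ and $w^{-1}=T_{2-\kappa}\sigma_\kappa$. The maps $\sigma_\kappa T_{-\kappa}\sigma_\kappa$ and $T_{-1}\sigma_{-1}T_{-1}$ are both equal to $z\mapsto z/(1-z)$. Hence
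\[
aw^{-1}a^{-1}w^{-1}=T_{4-\kappa}\sigma_\kappa T_{-\kappa}\sigma_\kappa=T_{3-\kappa}\sigma_{-1}T_{-1}.
\]
Cancelling $T_{3-\kappa}$ from \eqref{relation} leaves $(T_1-T_{-1})\sigma_\kappa f=\sigma_{-1}(T_1-T_{-1})f$. That is,
\begin{equation}\label{key}
D\sigma_\kappa f=\sigma_{-1}Df,\qquad\text{where } (Dg)(z)=\tfrac12\bigl(g(z+1)-g(z-1)\bigr).
\end{equation}

It remains to compare coefficients. For $A,B,C\in\R$ and $\alpha,\beta,\delta\in\C$, let $(A,B,C;\alpha,\beta,\delta)$ denote the polynomial
\[
g=A+B|z|^2+C|z|^4+2\re(\alpha z+\beta z^2+\delta z^2\bar z).
\]
By \eqref{action}, $(\sigma_sg)(z)=|z|^4g(s/z)/|s|^2$. Expanding, we get
\begin{align*}
\sigma_sg&=\bigl(|s|^2C,\ B,\ A/|s|^2;\ \bar s\bar\delta,\ \bar s\bar\beta/s,\ \bar\alpha/s\bigr),\\
Dg&=\bigl(2\re(\alpha+\delta),\ 4\re\delta,\ 0;\ B+2C+2\beta,\ \delta,\ 2C\bigr).
\end{align*}
For $f=(0,B,C;\alpha,\beta,\delta)$, the two sides of \eqref{key} are therefore
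\begin{align*}
D\sigma_\kappa f&=\bigl(2\re(\bar\kappa\bar\delta+\bar\alpha/\kappa),\ 4\re(\bar\alpha/\kappa),\ 0;\ B+2\bar\kappa\bar\beta/\kappa,\ \bar\alpha/\kappa,\ 0\bigr),\\
\sigma_{-1}Df&=\bigl(0,\ 4\re\delta,\ 2\re(\alpha+\delta);\ -2C,\ \bar\delta,\ -B-2C-2\bar\beta\bigr).
\end{align*}
The fourth and sixth entries give $B+2C=-2\bar\kappa\bar\beta/\kappa=-2\bar\beta$. Since $\kappa$ is not real, $\beta=0$ and $B=-2C$. The fifth entry gives $\alpha=\bar\kappa\delta$, and then the first and third give
\[
\re\bigl((1+\kappa)\delta\bigr)=\re\bigl((1+\bar\kappa)\delta\bigr)=0.
\]
By \eqref{generic}, the numbers $1+\kappa$ and $1+\bar\kappa$ span $\C$ over $\R$. So $\delta=\alpha=0$ and $f=Cf_*$.
\end{proof}

\section{The Two-Bridge Examples}\label{examples}

We now show that $Z=\R c_0$. By Lemma \ref{cocycleform}, it suffices to derive a contradiction from the existence of $c\in Z$ with $c(w)=f_*$.

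\subsection{Twist knots}

From \eqref{form} and \eqref{q} we compute $wq=q$ and
\begin{align*}
a^{-1}q&=z^2+(\kappa+2)z+\kappa,\\
bq&=-z^2+(\kappa+2)z-\kappa,\\
ba^{-1}q=a^{-1}bq&=-z^2+(\kappa-2)z+\kappa.
\end{align*}
The last line shows that $uq=q$, so $u$ fixes $H=|q|^2\in V$. The map $\gamma\mapsto\pair{c(\gamma)}{H}$ is a homomorphism on the stabilizer of $H$. The relation $w=u^n$ therefore gives
\begin{equation}\label{filling}
\pair{f_*}{H}=n\pair{c(u)}{H}.
\end{equation}

From $c(a)=0$ and $c(b)=(1-b)f_*$ we obtain $c(u)=(a-u)(1-b^{-1})f_*$. By \eqref{pairing}, $\pair{f_*}{|p|^2}=4|p_0|^2-2|p_1|^2$ for any quadratic $p$. Using the invariance of the pairing and the list above, we find
\begin{align*}
\pair{f_*}{H}&=4|\kappa|^2-2|\kappa-2|^2=2|\kappa|^2+8\re\kappa-8,\\
\pair{c(u)}{H}&=\pair{f_*}{a^{-1}H+bH-H-ba^{-1}H}\\
&=-4|\kappa+2|^2+4|\kappa-2|^2=-32\re\kappa.
\end{align*}
In terms of $\nu=\kappa/4$, equation \eqref{filling} now reads
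\[
2\nu\bar\nu+(4n+1)(\nu+\bar\nu)=\tfrac12.
\]
The left side is an algebraic integer by Lemma \ref{repform}, which is a contradiction.

\subsection{The Whitehead link}

Here $\kappa=\pm2i$ and $q=(z-z_0)^2$, where $z_0=1\mp i$. In the coordinate $\zeta=z/z_0$, the map $w$ is $\zeta\mapsto1/(2-\zeta)$, which lies in $\mathrm{PSL}_2(\R)$. By \eqref{action} it fixes $H=(\im\zeta)^2\in V$, so $H$ is orthogonal to $(w-1)V$. However, $H_{00}=0$ and $H_{11}=1/(2|z_0|^2)=1/4$, so $\pair{f_*}{H}=-1/2$ by \eqref{pairing}. This contradicts $c(w)\in(w-1)V$.

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that every $\rho\in\Rp$ close enough to $\rho_0$ is conjugate to $\rho_0$. Suppose instead that $\rho_k\to\rho_0$ in $\Rp$, with no $\rho_k$ conjugate to $\rho_0$. We have shown that $\dim Z=1$, so by Proposition \ref{criterion} we may assume that each $\rho_k$ fixes a nonzero form $Q_k$.

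The only forms fixed by $\rho_0$ are the multiples of $Q_0$. Indeed, a polynomial in $V$ that is invariant under the lattice of peripheral translations is constant, and $w\cdot1\neq1$. After rescaling and passing to a subsequence, we therefore have $Q_k\to Q_0$. As $Q_0$ is nondegenerate, conjugating by matrices that tend to the identity arranges that $Q_k=Q_0$.

For large $k$, the elements $\rho_k(a)$ and $\rho_k(w)$ now lie in the identity component $\psl$ of $\mathrm{PO}(Q_0)$. They have no common fixed point on the sphere, and $\rho_k$ sends meridians to parabolics. So Lemma \ref{repform} assigns a parameter $\kappa_k$ to $\rho_k$. If $\rho_k(a)$ and $\rho_k(b)$ are lifted to matrices of trace $2$, their product has trace $2+4/\kappa_k$; hence $\kappa_k\to\kappa$. Only finitely many values are possible, so $\kappa_k=\kappa$ for large $k$. Then $\rho_k$ is conjugate to $\rho_0$, a contradiction.

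Thus the conjugacy class of $\rho_0$ is open in $\Rp$. It is also closed, because $\rho_0$ is absolutely irreducible. By Lemma \ref{peripheral}, the holonomy of any nearby strictly convex structure is conjugate to $\rho_0$, and so is the holonomy at every time of a strictly convex deformation of the hyperbolic structure. Both assertions follow from the local injectivity of the holonomy map.
\end{proof}

\begin{proof}[Proof of Corollary \ref{inf}]
As a $\Gamma$-module, $\mathfrak{sl}_4(\R)\cong\mathfrak{so}(3,1)\oplus V$. For coefficients in $\mathfrak{so}(3,1)$, restriction to the boundary is injective for every finite volume hyperbolic 3-manifold \cite{Garland}. A class in $H^1(\Gamma,V)$ that is trivial on $\partial M$ has a representative vanishing on the peripheral subgroup containing $a$. For the link, this representative is also a coboundary on $\langle w\rangle$. In either case it lies in $Z=\R c_0$, so the class is zero.
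\end{proof}

\begin{thebibliography}{99}

\bibitem{Ballas} S.~A. Ballas, \emph{Deformations of noncompact projective manifolds}, Algebr. Geom. Topol. 14 (2014), 2595--2625; arXiv:1210.8419.

\bibitem{BS} A.~Bart and K.~P. Scannell, \emph{The generalized cuspidal cohomology problem}, Canad. J. Math. 58 (2006), 673--690.

\bibitem{CLT} D.~Cooper, D.~D. Long and S.~Tillmann, \emph{On convex projective manifolds and cusps}, Adv. Math. 277 (2015), 181--251.

\bibitem{Daly} C.~Daly, \emph{Projective rigidity of once-punctured torus bundles via the twisted Alexander polynomial}, arXiv:2411.04431.

\bibitem{FGT} T.~Finis, F.~Grunewald and P.~Tirao, \emph{The cohomology of lattices in $\mathrm{SL}(2,\C)$}, Experiment. Math. 19 (2010), 29--63.

\bibitem{Garland} H.~Garland, \emph{A rigidity theorem for discrete subgroups}, Trans. Amer. Math. Soc. 129 (1967), 1--25.

\bibitem{Goldman} W.~M. Goldman, \emph{Geometric structures on manifolds and varieties of representations}, Contemp. Math. 74 (1988), 169--198.

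\bibitem{HP} M.~Heusener and J.~Porti, \emph{Infinitesimal projective rigidity under Dehn filling}, Geom. Topol. 15 (2011), 2017--2071.

\bibitem{HS} J.~Hoste and P.~D. Shanahan, \emph{A formula for the A-polynomial of twist knots}, J. Knot Theory Ramifications 13 (2004), 193--209.

\bibitem{JM} D.~Johnson and J.~J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in Discrete Groups in Geometry and Analysis, Progr. Math. 67, Birkh\"auser, 1987, 48--106.

\bibitem{Kapovich} M.~Kapovich, \emph{Deformations of representations of discrete subgroups of $\mathrm{SO}(3,1)$}, Math. Ann. 299 (1994), 341--354.

\bibitem{Riley} R.~Riley, \emph{Parabolic representations of knot groups, I}, Proc. London Math. Soc. (3) 24 (1972), 217--242.

\end{thebibliography}

\end{document}
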